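\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GM}{\mathcal{M}^{\mathrm{GM}}}
\newcommand{\EPW}{\mathcal{M}^{\mathrm{EPW}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oR}{\overline{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\alt}{\operatorname{alt}}

\title[Moduli spaces of Gushel--Mukai varieties]{THE RATIONALITY OF THE MODULI SPACES OF GUSHEL--MUKAI VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
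\subjclass[2020]{Primary 14E08; Secondary 14J10 14J42 14J45 14L24 14M20}

\begin{document}

\begin{abstract}
Let $\GM_n$ be the coarse moduli space of smooth complex Gushel--Mukai varieties of dimension $n$, i.e.\ of Fano $n$--folds of Picard number $1$, index $n-2$ and degree $10$. For $n=3,4,5,6$ it is known to be irreducible and unirational, of dimension $22,24,25,25$ respectively. We prove that all four spaces are rational. We also show that the moduli space of double EPW sextics is stably rational.
\end{abstract}

\maketitle

\section{Introduction and notation}

A {\sl Gushel--Mukai} (GM) variety of dimension $n\ge3$ is a smooth complex Fano $n$--fold of Picard number $1$, index $n-2$ and degree $10$. By the work of Gushel and Mukai (see \cite{Mu}, and \cite{DK1} for a complete treatment) one has $n\le 6$. For $n\le5$ the general GM variety is {\sl ordinary}, that is, of the form
$$
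X=\Gr(2,5)\cap\PP^{n+4}\cap Q\subseteq\PP^9
$$
with $Q$ a quadric. GM sixfolds are the double covers of $\Gr(2,5)$ branched along ordinary GM fivefolds.

Debarre and Kuznetsov constructed the coarse moduli space $\GM_n$ in \cite{DK2}. It is irreducible of dimension $25-(5-n)(6-n)/2$. A construction of Iliev and Manivel \cite{IM} maps it onto the $20$--dimensional moduli space $\EPW$ of O'Grady's double EPW sextics \cite{OG}, which form a locally complete family of hyperk\"ahler fourfolds. We refer to \cite{De} for a survey.

The equations above show that $\GM_n$ is unirational, and one is led to ask if it is rational. The answer is known for the analogous sections of dimension $1$ and $2$. For curves of genus $6$ rationality is a theorem of Shepherd--Barron \cite{SB2}. For K3 surfaces of degree $10$ the moduli space is birational to a linear quotient by $\PGL_2$, which falls under the results of Bogomolov and Katsylo (see \cite{BK}, \cite{Do}).

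Some neighbouring moduli spaces have also been treated. The one of prime Fano threefolds of degree $22$ is birational to $\mathcal M_3$ by work of Mukai, hence rational by a theorem of Katsylo; this is used in \cite{KLPZ} to prove the rationality of the moduli space of K3 surfaces of degree $22$. The spaces $\mathcal M_g$, $7\le g\le10$, were recently shown to be stably rational \cite{St}. Unirationality results for families of pointed special GM fourfolds are in \cite{ABS}. As far as we know, the rationality of $\GM_n$ has not been decided for any $n\ge3$. Our main result settles all the cases.

\begin{theorem}\label{main}
The moduli space $\GM_n$ is rational for $3\le n\le6$.
\end{theorem}

For $n=4$ and $n=3$ the general fiber of $\GM_n\to\EPW$ is, respectively, the dual EPW sextic and its singular surface (see \cite{DK2}). So the universal EPW sextic and the universal singular surface are rational. We do not know whether the base $\EPW$ is rational, but we prove the following weaker statement.

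\begin{theorem}\label{epw}
The moduli space $\EPW$ is stably rational.
\end{theorem}

In Section \ref{sModels} we write $\GM_n$ as a linear quotient and give two criteria which are used in all the cases. Section \ref{s34} deals with $n=3,4$. Here the group is not reductive. We use a technique found, for instance, in \cite[Section 4]{BBC}: one finds a two--step quotient of the representation on which the action is already almost free, and compares the dimension of the kernel with a level of stable rationality.

The difficult case $n=5$ is treated in Section \ref{s5}. Now the representation is the irreducible $\SL_5$--module of dimension $50$, so there is no quotient to pass to. We cut it down by means of a covariant, as Shepherd--Barron did for plane curves in \cite{SB1}. Our covariant takes values in $\PP^4$ and is obtained by inverting a symmetric $10\times10$ matrix. The main point is that its fibers, which are defined by equations of degree $9$, become vector bundles once a block of the matrix is replaced by the inverse of its Schur complement. Section \ref{sEPW} contains the proof of Theorem \ref{epw}.

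\subsection{Notation}
The ground field is $\CC$. We write $\PP(V)$ for the space of lines in $V$, and $\approx$ for birational equivalence. If a group $G$ acts on an irreducible variety $Z$, then $Z/G$ is any model of $\CC(Z)^G$. The action is {\sl almost free} if the general point has trivial stabilizer.

A linear algebraic group is {\sl special} if all its principal bundles are Zariski locally trivial. The groups $\GL_k$, $\operatorname{Sp}_{2k}$ and $\mathbb G_a$ are special, and so are extensions of special groups. For this, and for the other standard facts on fields of invariants, see \cite{CS} and \cite{Do}.

\section{Projective models and two criteria}\label{sModels}

Let $V$ be a vector space of dimension $5$ and let $3\le n\le5$. The group $\PGL(V)$ has a dense orbit on the Grassmannian of subspaces of dimension $5-n$ of $\Lambda^2V^\vee$. This is clear for $n=4,5$, and we will recall the reason for $n=3$ in Section \ref{s34}. Fix a subspace in this orbit. Let $W_n\subseteq\Lambda^2V$ be its annihilator and $G_n\subseteq\PGL(V)$ its stabilizer. The {\sl Pl\"ucker quadrics} on $W_n$ are the five components of $w\mapsto w\wedge w\in\Lambda^4V$. We put
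$$
R_n:=S^2W_n^\vee/\langle\text{Pl\"ucker quadrics}\rangle .
$$
The dimensions of $R_3,R_4,R_5$ are $31,40,50$.

\begin{lemma}\label{model}
We have $\GM_n\approx\PP(R_n)/G_n$ for $3\le n\le5$, and $\GM_6\approx\GM_5$.
\end{lemma}

\begin{proof}
The map from a GM variety to $\Gr(2,V)$ is canonical. Hence two ordinary GM varieties in $\Gr(2,V)$ are isomorphic if and only if an element of $\PGL(V)$ carries one to the other (see \cite[Theorem 2.9]{DK1}). The linear span of a general one can be moved to $\PP(W_n)$. The variety is then given by a point of $\PP(R_n)$, unique up to $G_n$. Finally, taking the branch divisor identifies $\GM_6$ with the open subset of ordinary fivefolds in $\GM_5$ (see \cite[Lemma 2.33]{DK1}, \cite{DK2}).
\end{proof}

The first criterion is a variant of the no--name lemma, combined with the familiar device of passing to a Borel subgroup (cf.\ \cite{BK}, \cite{Do}). It relies on Miyata's theorem \cite{Mi}: the field of invariants of a group of triangular matrices is purely transcendental.

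\begin{lemma}\label{criterion}
Let $G$ be a connected special group with Borel subgroup $G_+$, and let $\oR$ be a representation such that $G$ acts almost freely on $\PP(\oR)$. Let $Z$ be an irreducible $G$--variety with a dominant equivariant rational map $Z\dashrightarrow\PP(\oR)$. Assume that $\CC(Z)$ is purely transcendental over $\CC(\PP(\oR))$, of transcendence degree $r\ge\dim G/G_+$. Then $Z/G$ is rational.
\end{lemma}

\begin{proof}
Since $G$ is special, a dense open subset of $\PP(\oR)$ is equivariantly isomorphic to $G\times Y$, with $G$ acting by translations on the first factor. Thus $\PP(\oR)/G_+\approx(G_+\backslash G)\times Y$. The left hand side is rational by Miyata's theorem, applied to $G_+\times\CC^*$ acting on $\oR$. The flag variety $G_+\backslash G$ is rational of dimension at most $r$. Hence $Y\times\PP^r$ is rational.

After shrinking $Z$ we have an equivariant morphism $Z\to G\times Y$. Then $Z\cong G\times Z_1$, where $Z_1$ is the preimage of $\{1\}\times Y$, and $Z/G\approx Z_1$. By hypothesis there is a birational map $G\times Z_1\dashrightarrow G\times Y\times\PP^r$ over $G\times Y$. Restricting it to the fibers over a general point of $G$, we obtain $Z_1\approx Y\times\PP^r$.
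\end{proof}

In our applications $G=L\ltimes U$, with $U$ a vector group, and $\oR=\cA\oplus\cB$ as an $L$--module. An element $u\in U$ acts by
\begin{equation}\label{twostep}
(a,b)\longmapsto(a,\,b+u\cdot a),
\end{equation}
where $U\times\cA\to\cB$ is bilinear and $L$--equivariant. For $0\ne a\in\cA$ let $H_a\subseteq L$ be the stabilizer of the line $\CC a$, and let $\chi$ be the character by which it acts on this line. We always let $H_a$ act on $\cB$ by $b\mapsto\chi(h)^{-1}hb$. This action preserves the subspace $U\cdot a$.

\begin{lemma}\label{free}
Assume that for general $a\in\cA$:
\begin{itemize}
\item[(1)] the linear map $u\mapsto u\cdot a$ is injective;
\item[(2)] $H_a$ acts almost freely on $\cB/U\cdot a$.
\end{itemize}
Then $G$ acts almost freely on $\PP(\oR)$. Moreover, (2) follows from
\begin{itemize}
\item[(2$'$)] $H_a$ has a central subgroup $\CC^*$ of finite index, $t\in\CC^*$ acts on $\cB/U\cdot a\neq0$ as the scalar $t^{-1}$, and for each $h\in H_a\setminus\CC^*$ there is $h'\in H_a$ with $hh'=-h'h$.
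\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $uh$, with $u\in U$ and $h\in L$, fixes the general point $[a,b]$. Then $h\in H_a$, and $h$ fixes the class of $b$ modulo $U\cdot a$. So $h=1$ by (2), and then $u=0$ by (1).

Assume (2$'$). An element $h\notin\CC^*$ anticommutes with an invertible operator, so it does not act as a scalar. Hence the finite group $H_a/\CC^*$ acts faithfully, and thus almost freely, on $\PP(\cB/U\cdot a)$. Since $\CC^*$ acts freely on nonzero vectors, (2) follows.
\end{proof}

\section{The rationality of $\GM_3$ and $\GM_4$}\label{s34}

\begin{proposition}\label{p3}
The space $\GM_3$ is rational.
\end{proposition}

\begin{proof}
\emph{Step 1. The group.}
Let $\dim F=2$, $A:=S^2F^\vee$ and $V=A\oplus F$. For $f\in F$ let $\omega_f$ be the skew form on $V$ for which $A$ and $F$ are isotropic and $\omega_f(a,v)=\langle a,fv\rangle$. For $f\ne0$ its kernel is spanned by $\xi^2\in A$, where $\xi(f)=0$. These kernels form a smooth conic in $\PP(A)$.

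Let $L:=\GL(F)$ act in the standard way on $F$, and through $\PGL(F)\cong\SO_3$ on $A$. It preserves the pencil $\{\omega_f\}$. A transformation $a+v\mapsto a+u(v)+v$, with $u\in F^\vee\otimes S^2F^\vee$, preserves all the $\omega_f$ exactly when $u\in U:=S^3F^\vee$.

The group $L\ltimes U$ is the whole stabilizer of the pencil in $\PGL(V)$. Indeed, after composing with an element of $L$, an element of the stabilizer multiplies all the $\omega_f$ by the same constant. It then fixes the conic pointwise, so it is a scalar on $A$, and hence also a scalar on $V/A$. Up to homotheties and the center of $L$ it therefore lies in $U$. (This description is well known, see \cite{PV}.) The orbit of the pencil has dimension $24-8=16=\dim\Gr(2,10)$, so it is dense. Thus $G_3=L\ltimes U$. This group is special, and its flag variety is $\PP^1$.

\emph{Step 2. The representation.}
We have $W_3=\Lambda^2A\oplus K\oplus\Lambda^2F$, where $K$ is the four--dimensional kernel of the contraction $A\otimes F\to F^\vee$. The center of $L$ acts on the summands with weights $0,1,2$, and $U$ lowers weights. So $R_3$ is graded by the weights $0,-1,\dots,-4$, and the part of weight at most $-2$ is a $G_3$--submodule. Two Pl\"ucker quadrics have weight $-1$, and we call their span $\Pi$. The other three have weight $-2$. The quotient by the above submodule is thus $\oR=\cA\oplus\cB$, where
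$$
\cA=S^2(\Lambda^2A)^\vee,\qquad \cB=(\Lambda^2A\otimes K)^\vee/\Pi
$$
have dimensions $6$ and $10$. Let $\rho_u\colon K\to\Lambda^2A$ be induced by $a\otimes v\mapsto a\wedge u(v)$. The action of $U$ has the form \eqref{twostep}, and $u\cdot q$ is, up to sign, the class of $(\alpha,\kappa)\mapsto q(\alpha,\rho_u\kappa)$.

\emph{Step 3. Almost freeness.}
Condition (1) of Lemma \ref{free} is open in $q$, so we may check it on the nondegenerate $\SL(F)$--invariant form $q$. If $\xi(v)\neq0$ and $\xi'(v)=0$ with $\xi'\ne0$, then $\xi'^2\otimes v\in K$, and its image under $\rho_{\xi^3}$ is a nonzero multiple of $\xi'^2\wedge\xi^2$. So $u\mapsto q(\,\cdot\,,\rho_u\,\cdot\,)$ is a nonzero $\SL(F)$--equivariant map on the irreducible four--dimensional module $U$. It is therefore injective, and its image meets the two--dimensional submodule $\Pi$ trivially. This proves (1).

For general $q$, the stabilizer of $\CC q$ in $\SO_3$ is a Klein four group. Its preimage $H_q\subseteq\GL(F)$ is generated by the scalars and a quaternion group of order $8$. The scalars act with weight $-1$ on the six--dimensional space $\cB/U\cdot q$. Hence (2$'$) holds.

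The linear projection $\PP(R_3)\dashrightarrow\PP(\oR)$ has relative dimension $15\ge1$. We conclude by Lemmas \ref{model} and \ref{criterion}.
\end{proof}

For a vector space $E$ and $u\in E^\vee$ we denote by $\iota_u\colon\Lambda^2E\to E$ the contraction $v\wedge v'\mapsto u(v)v'-u(v')v$.

\begin{proposition}\label{p4}
The space $\GM_4$ is rational.
\end{proposition}

\begin{proof}
\emph{Step 1. The group.}
Write $V=\CC e\oplus E$, and let $\omega$ be a skew form on $V$ with kernel $\CC e$. Every element of $G_4$ has a unique lift to $\GL(V)$ which fixes $e$. Thus $G_4=L\ltimes U$, where $L=\GSp(E,\omega)$ and $u\in U=E^\vee$ sends $v\in E$ to $v+u(v)e$. This group is special, and its flag variety has dimension $4$.

\emph{Step 2. The representation.}
We have $W_4=(e\wedge E)\oplus\Lambda^2_0E$, where $\Lambda^2_0E$ is the kernel of $\omega\colon\Lambda^2E\to\CC$. An element $u$ sends $\eta\in\Lambda_0^2E$ to $\eta+e\wedge\iota_u\eta$. A quadratic form on $W_4$ can be written as
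$$
e\wedge v+\eta\longmapsto q(v,v)+2b(v,\eta)+c(\eta,\eta).
$$
The Pl\"ucker quadrics are $\eta\wedge\eta$ and the forms $z\wedge v\wedge\eta$, $z\in E$. Expanding the Pfaffian gives
$$
\tfrac12(\omega\wedge\omega)(z\wedge v\wedge\eta)=\omega(z,v)\,\omega(\eta)-\omega(v,\iota_{\omega(z,\cdot)}\eta).
$$
So the latter forms make up the space $\Pi=\{\,\omega(v,\iota_{u'}\eta)\mid u'\in E^\vee\}$.

The forms $c$ give a $G_4$--submodule of $R_4$ of dimension $14$. The quotient is $\oR=\cA\oplus\cB$, where
$$
\cA=S^2E^\vee,\qquad\cB=(E\otimes\Lambda^2_0E)^\vee/\Pi
$$
have dimensions $10$ and $16$. Up to sign, $u\cdot q$ is the class of $q(v,\iota_u\eta)$.

\emph{Step 3. Almost freeness.}
Let $u=\omega(z,\cdot)\ne0$. The kernel of $\iota_u$ on $\Lambda^2_0E$ is the plane $z\wedge\ker u$, which determines $\CC u$. Consequently $\iota_u(\Lambda^2_0E)=\ker u$.

Suppose that $q$ is nondegenerate and $u\cdot q=0$. Then $q(v,\iota_u\eta)=\omega(v,\iota_{u'}\eta)$ identically, for some $u'$. Hence $\iota_u$ and $\iota_{u'}$ have the same kernel on $\Lambda_0^2E$, and $u'$ is a multiple of $u$. Taking $v=\iota_u\eta$ we find that $q$ vanishes on the hyperplane $\ker u$, which is impossible. This proves condition (1) of Lemma \ref{free}.

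Under $S^2E^\vee\cong\mathfrak{sp}_4$, a general $q$ is a regular semisimple element whose only conjugate multiples are $\pm q$. So $H_q=T\cup Tw$, where
$$
T=\{\operatorname{diag}(st_1,\,st_1^{-1},\,st_2,\,st_2^{-1})\}
$$
is a maximal torus of $L$ and $w$ inverts $t_1$ and $t_2$. The characters of $T$ are the $s^kt_1^it_2^j$ with $k+i+j$ even, and $\chi=s^{-2}$.

With the twist by $\chi^{-1}$, the weights of $T$ on $(E\otimes\Lambda^2_0E)^\vee$ are $s^{-1}t_i^{\pm1}$, each three times, and $s^{-1}t_i^{\pm2}t_j^{\pm1}$ with $i\ne j$, each once. Both $\Pi$ and $U\cdot q$ have the four weights $s^{-1}t_i^{\pm1}$. Therefore $\cB/U\cdot q$ is a sum of twelve lines with distinct weights $s^{-1}\mu$, where $\mu$ runs through the $t_i^{\pm1}$ and the $t_i^{\pm2}t_j^{\pm1}$. These weights generate the character group, so $T$ acts almost freely.

Let $z_\mu$ be the corresponding coordinates. The function
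$$
\frac{z_{t_1^2t_2}\;z_{t_1^{-1}}}{z_{t_1}\;z_{t_2}}
$$
is $T$--invariant. It is not $w$--invariant, because $w$ takes $z_\mu$ to a multiple of $z_{\mu^{-1}}$. So no element of $Tw$ fixes a general point, and (2) holds.

The linear projection $\PP(R_4)\dashrightarrow\PP(\oR)$ has relative dimension $14\ge4$. We conclude by Lemmas \ref{model} and \ref{criterion}.
\end{proof}

\section{The rationality of $\GM_5$ and $\GM_6$}\label{s5}

In this section we exchange the names of $V$ and $V^\vee$, so that quadrics in the Pl\"ucker space are elements of $S^2\Lambda^2V$. We write $\alt$ for any map given by exterior multiplication of tensor factors. The Pl\"ucker quadrics form the second summand of
$$
S^2\Lambda^2V=R\oplus\Lambda^4V,\qquad R:=\ker\big(\alt\colon S^2\Lambda^2V\to\Lambda^4V\big).
$$
By Lemma \ref{model}, the remaining cases of Theorem \ref{main} amount to the following statement.

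\begin{theorem}\label{t5}
The quotient $\PP(R)/\PGL(V)$ is rational.
\end{theorem}

We view $Q\in R$ as a symmetric map $\Lambda^2V^\vee\to\Lambda^2V$. If it is invertible, then $Q^{-1}\in S^2\Lambda^2V^\vee$, and we can form
$$
\alt(Q^{-1})\in\Lambda^4V^\vee\cong V\otimes\det V^\vee .
$$
Let $\PP(R)^\circ$ be the open set where $Q$ is invertible and $\alt(Q^{-1})\ne0$. We will see that it is not empty. We have a $\PGL(V)$--equivariant morphism
$$
\varphi\colon\PP(R)^\circ\longrightarrow\PP(V),\qquad[Q]\longmapsto[\alt(Q^{-1})].
$$

Fix a decomposition $V=\CC x\oplus E$ and put $Z:=\varphi^{-1}([x])$. We identify the stabilizer of $[x]$ in $\PGL(V)$ with
$$
P:=\{g\in\GL(V)\mid gx=x\}=\GL(E)\ltimes E^\vee .
$$
According to $\Lambda^2V=(x\wedge E)\oplus\Lambda^2E$ we write
$$
Q=\begin{pmatrix}S&B\\B^t&D\end{pmatrix},\qquad S\in S^2E,\quad B\in E\otimes\Lambda^2E,\quad D\in S^2\Lambda^2E .
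$$
The condition $Q\in R$ places no restriction on $S$. It says that $D\in\cA$ and $B\in\cB$, where
$$
\cA:=\ker(S^2\Lambda^2E\to\Lambda^4E),\qquad\cB:=\ker(E\otimes\Lambda^2E\to\Lambda^3E)
$$
both have dimension $20$. The subspace $S^2(x\wedge E)\subseteq R$ is $P$--stable, with quotient $\oR=\cA\oplus\cB$. An element $u\in U:=E^\vee$ acts on $\oR$ as in \eqref{twostep}, with $u\cdot D=\iota_u\circ D$.

\begin{lemma}\label{free5}
The action of $P$ on $\PP(\oR)$ is almost free.
\end{lemma}

\begin{proof}
The wedge product is a nondegenerate quadratic form on $\Lambda^2E$. It gives isomorphisms $\SL(E)\cong\operatorname{Spin}_6$ and $\PGL(E)\cong\SO_6/\{\pm1\}$, and it identifies $\cA$ with the space of traceless self--adjoint operators on $\CC^6$. A general $D$ is invertible, so condition (1) of Lemma \ref{free} holds.

A general $D$ also has six distinct eigenvalues, and no other multiple of $D$ has the same spectrum. Hence the stabilizer of $\CC D$ in $\SO_6/\{\pm1\}$ is the group $(\ZZ/2\ZZ)^4$ of even sign changes of an orthonormal eigenbasis $\gamma_1,\dots,\gamma_6$, taken modulo $-1$. The group $H_D$ is its preimage in $\GL(E)$. Every non--scalar element of $H_D$ is a multiple of a Clifford product $\gamma_i\gamma_j\in\operatorname{Spin}_6$ with $i\neq j$, and this anticommutes with $\gamma_j\gamma_k$ for $k\ne i,j$.

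A scalar $t\in\GL(E)$ multiplies $B$ by $t^3$ and $D$ by $t^4$. As an element of $H_D$ it therefore acts by $t^{-1}$ on the $16$--dimensional space $\cB/U\cdot D$. Thus (2$'$) holds.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{fiber}
The fiber $Z$ has the following properties.
\begin{itemize}
\item[(1)] \textbf{(Section).} It is nonempty and irreducible, and $\PP(R)/\PGL(V)\approx Z/P$.
\item[(2)] \textbf{(Linearization).} The $P$--equivariant projection $Z\to\PP(\oR)$ which forgets $S$ is birationally a vector bundle of rank $6$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. A change of variables.}
Assume that $D$ is invertible and put
$$
Y:=D^{-1}B^t\colon E^\vee\longrightarrow\Lambda^2E^\vee .
$$
Then $Q$ is invertible if and only if the Schur complement $S-BY$ is. In that case we put $N:=(S-BY)^{-1}\in S^2E^\vee$, and we have
\begin{equation}\label{inverse}
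Q^{-1}=\begin{pmatrix}N&-NY^t\\-YN&D^{-1}+YNY^t\end{pmatrix}.
\end{equation}
Conversely, every invertible $N\in S^2E^\vee$ arises from exactly one $S$, namely $S=N^{-1}+BY$. Since $S$ is unrestricted, $(D,B,N)$ are birational coordinates on $R$. For fixed $(D,B)$, the matrix \eqref{inverse} is an affine linear function of $N$.

Let $x^\vee,e^1,\dots,e^4$ be dual to a basis $x,e_1,\dots,e_4$ with $e_i\in E$. By \eqref{inverse},
$$
\alt(Q^{-1})=-2\,x^\vee\wedge\lambda_Y(N)+\alt(D^{-1}+YNY^t),
$$
where
$$
\lambda_Y\colon S^2E^\vee\longrightarrow\Lambda^3E^\vee,\qquad\lambda_Y(N)=\sum_{i,j}N_{ij}\;e^i\wedge Y(e^j).
$$
The line $\Lambda^4E^\vee\subseteq\Lambda^4V^\vee$ corresponds to the point $[x]\in\PP(V)$. So the part of the cone over $Z$ where $\det D\neq0$ is given by the linear equations $\lambda_Y(N)=0$, together with the open conditions
\begin{equation}\label{open}
\det N\neq0,\qquad\alt(D^{-1}+YNY^t)\neq0 .
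\end{equation}

\emph{Step 2. Nondegeneracy.}
Take indices modulo $4$, and let
$$
D_0(e^i\wedge e^j)=e_i\wedge e_j,\qquad B_0=\sum_{j}e_j\otimes(e_j\wedge e_{j+1}).
$$
Both tensors are killed by $\alt$, so $(D_0,B_0)\in\oR$. The corresponding map is $Y_0(e^j)=e^j\wedge e^{j+1}$, whence
$$
\lambda_{Y_0}(N)=\sum_{i,j}N_{ij}\;e^i\wedge e^j\wedge e^{j+1}.
$$
The matrix whose only nonzero entries are $N_{i,i+1}=N_{i+1,i}=1$ is sent to $e^i\wedge e^{i+1}\wedge e^{i+2}$. These four forms are a basis of $\Lambda^3E^\vee$, so $\lambda_{Y_0}$ is surjective. Moreover, the identity matrix $I$ lies in its kernel.

Let $\Omega\subseteq\oR$ be the open set where $D$ is invertible and $\lambda_Y$ is surjective. It contains $(D_0,B_0)$. The variety
$$
\mathcal K:=\{\,(D,B,N)\in\Omega\times S^2E^\vee\mid\lambda_Y(N)=0\,\}
$$
is a vector bundle of rank $10-4=6$ over $\Omega$, and in particular it is irreducible.

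The first condition in \eqref{open} holds at the point $(D_0,B_0,I)$ of $\mathcal K$. On the zero section of $\mathcal K$ the second one reads $\alt(D^{-1})\ne0$. If we view $D$ as a traceless self--adjoint operator, as in Lemma \ref{free5}, this means $\operatorname{tr}(D^{-1})\ne0$. That is true for $D=\operatorname{diag}(1,1,1,1,1,-5)$, hence for general $D$. By irreducibility both conditions hold on a dense open subset $\mathcal K^\circ\subseteq\mathcal K$. By Step 1, $\mathcal K^\circ$ is isomorphic to an open subset of the cone over $Z$.

\emph{Step 3. Conclusion.}
We have shown that $Z$ is not empty, so $\PP(R)^\circ$ is dense in $\PP(R)$. Since $\PGL(V)$ is transitive on $\PP(V)$, we have
$$
\PP(R)^\circ\cong\PGL(V)\times^PZ .
$$
The left hand side is irreducible and $P$ is connected, so $Z$ is irreducible. The same isomorphism gives $\CC(\PP(R))^{\PGL(V)}\cong\CC(Z)^P$. This proves (1).

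It follows that $\mathcal K^\circ$ is dense in the cone over $Z$. Rescaling $Q$ by $t$ acts as $(D,B,N)\mapsto(tD,tB,t^{-1}N)$, which is linear on the fibers of $\mathcal K$. So $\mathcal K/\CC^*$ is a vector bundle of rank $6$ over the open subset $\Omega/\CC^*$ of $\PP(\oR)$, and it is birational to $Z$ over $\PP(\oR)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
The group $P$ is connected and special. Its flag variety is the one of $\GL_4$, which has dimension $6$. By Lemma \ref{free5} and Lemma \ref{fiber} (2), we can apply Lemma \ref{criterion} to $Z\to\PP(\oR)$ with $r=6$. Hence $Z/P$ is rational, and we conclude by Lemma \ref{fiber} (1).
\end{proof}

Together with Lemma \ref{model} and Propositions \ref{p3} and \ref{p4}, this proves Theorem \ref{main}.

\section{The stable rationality of $\EPW$}\label{sEPW}

The wedge product is a symplectic form on $\Lambda^3\CC^6$. Let $\LG$ be the corresponding Lagrangian Grassmannian, of dimension $55$. By definition $\EPW\approx\LG/\PGL_6$, and the action is almost free (see \cite[Proposition B.9]{DK1}). We compare this quotient with a linear one by the usual twisting argument.

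Let $\Gamma_k\cong(\ZZ/k\ZZ)^2$ be the subgroup of $\PGL_k$ generated by the cyclic permutation of the coordinates and by $\operatorname{diag}(1,\zeta,\dots,\zeta^{k-1})$, where $\zeta=e^{2\pi i/k}$. We embed $\Gamma:=\Gamma_2\times\Gamma_3$ in $\PGL_6$ by means of $\CC^6=\CC^2\otimes\CC^3$.

\begin{lemma}\label{fixed}
The group $\Gamma$ has a fixed point on $\LG$.
\end{lemma}

\begin{proof}
As a representation of $\SL_2\times\SL_3$,
$$
\Lambda^3(\CC^2\otimes\CC^3)=S^3\CC^2\oplus(\CC^2\otimes\mathfrak{sl}_3).
$$
The summands are irreducible of different dimensions, so they are orthogonal. It suffices to find an invariant Lagrangian subspace in each of them.

Under the quaternion group which covers $\Gamma_2$ we have $S^3\CC^2\cong\CC^2\otimes M$, with $M$ trivial of dimension $2$. The symplectic form is the product of the one on $\CC^2$ and a nondegenerate symmetric form on $M$. We take $\CC^2\otimes\ell$, where $\ell\subseteq M$ is an isotropic line.

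On the second summand the form is the product of the one on $\CC^2$ and a multiple of the Killing form. Under $\Gamma_3$, the space $\mathfrak{sl}_3$ is the sum of the eight nontrivial characters, and the Killing form pairs each character with its inverse. Choosing one character from each of the four pairs gives an invariant isotropic subspace $M'$ of dimension $4$. We take $\CC^2\otimes M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epw}]
Let $W$ be the space of pairs of $6\times6$ matrices, on which $\PGL_6$ acts almost freely by conjugation. The quotient $W/\PGL_6$ is stably rational by a theorem of Katsylo \cite{Ka} and Schofield \cite{Sc}. The no--name lemma (see \cite{BK}, \cite{CS}), applied to the almost free action on $\LG$, gives
$$
(\LG\times W)/\PGL_6\approx\EPW\times\PP^{72}.
$$

Put $k:=\CC(W)^{\PGL_6}$. The generic fiber of $(\LG\times W)/\PGL_6\dashrightarrow W/\PGL_6$ is birational to the twist $\LG_\tau$ of $\LG$ by a $\PGL_6$--torsor $\tau$ over $k$. The torsor corresponds to a central simple algebra of degree $6$, which is a tensor product of algebras of degrees $2$ and $3$. Both factors are cyclic, the second by Wedderburn's theorem. As $k$ contains the roots of unity, they are symbol algebras. This means that $\tau$ is induced by a $\Gamma$--torsor.

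By Lemma \ref{fixed}, the variety $\LG_\tau$ has a $k$--point. It is a projective homogeneous variety under a $k$--form of $\operatorname{PSp}_{20}$, and such a variety is $k$--rational as soon as it has a $k$--point (see \cite[Section 21]{Bo}). Therefore
$$
\EPW\times\PP^{72}\approx(W/\PGL_6)\times\PP^{55},
$$
and the right hand side is stably rational.
\end{proof}

\end{document}
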